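\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Rademacher--Gaussian tail comparison for chaoses of every order in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a multilinear polynomial of degree at most $d$ with coefficients in a Hilbert space, $\vp$ a vector of independent random signs, and $Z$ a standard Gaussian vector. We prove that $\P(|f(\vp)|\ge x)\le K_d\P(|f(Z)|\ge x)$ for all $x$, where $K_d$ depends only on $d$. The threshold is the same on both sides, and nothing is assumed about the coefficients. For real $f$, one-sided tails obey the same inequality. The case $d=1$ proves a conjecture of Chasapis, Liu and Tkocz.
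\end{abstract}

\section{Introduction and summary}

Let $\vp=(\vp_1,\dots,\vp_n)$ be uniformly distributed on $\{-1,1\}^n$, and let $Z=(Z_1,\dots,Z_n)$ be a standard Gaussian vector. Let $H$ be a real Hilbert space with norm $|\cdot|$, and put $[n]:=\{1,\dots,n\}$. A \emph{multilinear polynomial} of degree at most $d$ is a function
$$f(t)=\sum_{S\subseteq[n],\ |S|\le d}a_S\prod_{i\in S}t_i,\qquad t\in\R^n,\quad a_S\in H.$$
We compare the tails of the Rademacher chaos $f(\vp)$ with those of the Gaussian chaos $f(Z)$.

For real linear forms, the Rademacher--Gaussian tail comparison states that
\begin{equation}\label{eq:linear}
\P\Big(\sum a_i\vp_i\ge x\Big)\le c\,\P\Big(\sum a_iZ_i\ge x\Big)\qquad\text{for all }x\in\R.
\end{equation}
Following work of Efron \cite{efron} and Eaton \cite{eaton}, Pinelis \cite{pin94} proved this with $c=2e^3/9$. Bobkov, G\"otze and Houdr\'e \cite{bgh} found a proof by induction on $n$. By running that induction with a specially designed majorant, Pinelis \cite{pin07} came within about one percent of the best constant. Bentkus and Dzindzalieta \cite{bd} then showed that the best constant is $c_*=1/(4\P(Z_1\ge\sqrt2))=3.178\ldots$. For normalized sums, $c$ can be replaced by $1+O(1/x)$ as $x\to\infty$ \cite{pin12}.

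The strength of \eqref{eq:linear} is that the threshold does not change. General contraction and decoupling principles give inequalities of the form $\P(|f(\vp)|\ge x)\le C\P(C|f(Z)|\ge x)$; see \cite{kw}. There the inner constant alters even the exponential rate of decay.

Much less has been known at an unchanged threshold beyond real linear forms. For vectors $a_i\in H$, the inequality
\begin{equation}\label{eq:vector}
\P\Big(\Big|\sum a_i\vp_i\Big|\ge x\Big)\le C\,\P\Big(\Big|\sum a_iZ_i\Big|\ge x\Big)
\end{equation}
was proved in \cite{pin94} when the Gram matrix of the $a_i$ is an orthogonal projection. Chasapis, Liu and Tkocz \cite{clt} proved it when the $a_i$ span a plane. They conjectured that it always holds with an absolute constant. They also asked about matrix coefficients in the comparison for random vectors uniform on spheres, which Nayar and Tkocz \cite{nt} and Pinelis \cite{pin16} had obtained for scalar coefficients. A recent bound of Ju\v skevi\v cius and \v Sileikis \cite{js} applies in every dimension, but it uses the tail of a one-dimensional Gaussian variable with variance $\sum|a_i|^2$.

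For higher degrees, there are comparisons of generalized moments \cite{pin02}. The passage from moments to tails in \cite{pin94,clt} rests on log-concavity of the Gaussian tail, which fails for polynomials. The invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{moo} requires small influences, and its error is additive, so it does not control the ratio of small probabilities. If $f$ is real and its variables split into $d$ blocks, in each of which $f$ is affine, one can apply \eqref{eq:linear} $d$ times. A general quadratic form, however, needs $n$ blocks.

We show that the comparison holds in every dimension and for every degree.

\begin{theorem}[Main]\label{th:main}
For $d\ge1$, let $K_d$ be the least constant such that
\begin{equation}\label{eq:main}
\P(|f(\vp)|\ge x)\le K_d\,\P(|f(Z)|\ge x)
\end{equation}
for all $n$, all $H$, all $H$-valued multilinear polynomials $f$ of degree at most $d$, and all $x\ge0$. Then $K_d$ is finite. Moreover, for an absolute constant $C$,
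$$(\pi/2)^{d/2}\le K_d\le(2d)^{Cd}.$$
\end{theorem}

With $d=1$ this proves \eqref{eq:vector}. The Hilbert norm cannot be replaced by an arbitrary norm, as the standard basis of $\ell_1^n$ shows \cite{clt}. Our constant $C$ is large, and we do not decide whether $K_1=c_*$ or whether $K_d$ grows only exponentially.

We give three consequences. The first concerns one-sided tails.

\begin{corollary}\label{cor:one}
Let $f$ and $g$ be multilinear of degree at most $d$, with values in $H$ and $\R$ respectively, and let $Q:=|f|^2+g$. Then
$$\P(Q(\vp)\ge x)\le K_d\,\P(Q(Z)\ge x)\qquad\text{for all }x\in\R.$$
In particular, this holds for every real multilinear $Q$ of degree at most $d$. With $d=2$, it holds for every quadratic polynomial $Q$ in which the coefficients of $t_1^2,\dots,t_n^2$ are nonnegative.
\end{corollary}

Indeed, the polynomial $(f,\,R+g/(2R))$, with values in $H\oplus\R$, has squared norm $R^2+Q+g^2/(4R^2)$. Apply \eqref{eq:main} to it at the threshold $\sqrt{R^2+x}$ and let $R\to\infty$.

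Thus a multilinear threshold set of degree $d$ has measure on the discrete cube at most $K_d$ times its Gaussian measure. This is a one-sided invariance principle with multiplicative error and no condition on influences. It fails for arbitrary polynomials, such as $-(t_1^2-1)^2$ with $x=0$.

The next corollary, with $F=\sum A_i\xi_i$, answers the question about matrix coefficients.

\begin{corollary}\label{cor:sphere}
Let $\xi_1,\dots,\xi_n$ be independent, with $\xi_i$ uniform on the sphere of radius $\sqrt{m_i}$ in $\R^{m_i}$. Let $G_i$ be independent standard Gaussian vectors in the same spaces. If $F$ is an $H$-valued polynomial of degree at most $d$ which is affine in each of its $n$ vector arguments, then
$$\P(|F(\xi_1,\dots,\xi_n)|\ge x)\le K_d\,\P(|F(G_1,\dots,G_n)|\ge x)\qquad\text{for all }x\ge0.$$
\end{corollary}

To see this, write $\xi_i=U_i\vp^{(i)}$, with independent Haar orthogonal matrices $U_i$ and independent sign vectors $\vp^{(i)}$. Apply \eqref{eq:main} conditionally on the $U_i$, and use the rotational invariance of the $G_i$.

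The last consequence is statistical. Call random vectors $X_1,\dots,X_n$ in a Euclidean space orthant symmetric, as in \cite{efron}, if their joint law is invariant under each map $X_i\mapsto-X_i$. With $Z$ independent of the $X_i$, the Gaussian multiplier $p$-value is
$$p:=\P\Big(\Big|\sum Z_iX_i\Big|\ge\Big|\sum X_i\Big|\ \Big|\ X_1,\dots,X_n\Big).$$
The sign-change $p$-value $p'$, defined with $\vp$ in place of $Z$, satisfies $\P(p'\le\alpha)\le\alpha$ under orthant symmetry. Since $p'\le K_1p$ by \eqref{eq:main}, we get the following.

\begin{corollary}
Under orthant symmetry, $\P(p\le\alpha)\le K_1\alpha$ for all $\alpha>0$, for every sample size and dimension, and without moment assumptions.
\end{corollary}

\section{Proof of Theorem~\ref{th:main}}

The lower bound on $K_d$ is Lemma~\ref{lem:lower}. The upper bound is obtained by combining Theorem~\ref{th:refined} with Lemma~\ref{lem:ends}. Subsection~\ref{sec:statements} contains the statements and the inductive argument, and Subsection~\ref{sec:proofs} contains the proofs of the lemmas.

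We replace the signs by Gaussian variables one at a time, as in Lindeberg's method. To each set $I$ of coordinates that are still signs we attach a smoothed indicator $B_I$ of the set $\{|f|\ge x\}$. The width of the smoothing varies from point to point. It is determined by all partial derivatives of $f$ in the coordinates from $I$, so it shrinks as $I$ is used up. Shrinking the width lowers the expectation, while replacing a sign raises it, because of a positive fourth derivative. For one given coordinate, the gain need not cover the loss. It does so on average over the coordinates, and this is where the bound on the degree enters.

The use of fourth-order convexity goes back to Eaton \cite{eaton} and Pinelis \cite{pin94}, and the use of a majorant adapted to an induction to \cite{bgh,pin07}. Mollifiers depending on the sizes of all derivatives of a polynomial were used, for additive approximation, by Kane \cite{kane}.

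\subsection{Statements of lemmas and the proof of Theorem~\ref{th:refined}}\label{sec:statements}

\begin{lemma}\label{lem:lower}
$K_d\ge(\pi/2)^{d/2}$.
\end{lemma}

From now on $c$ and $C$ denote positive absolute constants that may change from line to line. Fix $x\ge0$ and $\delta>0$, and assume, as we may, that $H$ has finite dimension.

Let $J$ be a finite set with a distinguished element $0$. For an array $Y=(Y_j)\in H^J$, define $b,y\in\R^J$ by
$$b_0:=\tfrac12(|Y_0|^2-x^2),\quad y_0:=\delta;\qquad b_j:=\ip{Y_0}{Y_j},\quad y_j:=|Y_j|^2\quad(j\ne0).$$
Let $N=N(Y)$ be the unique positive number for which
\begin{equation}\label{eq:N}
\sum_{j\in J}q_j^2=1,\qquad\text{where}\quad q_j:=\frac{b_j^2}{N^2}+\frac{y_j}N.
\end{equation}
By the implicit function theorem, $N$ is smooth in $Y$. As a function of the numbers $|b_j|$ and $y_j$, it is nondecreasing and homogeneous of degree one. Put
$$u=u(Y):=N+50b_0,\qquad \Psi(Y):=\frac{u_+^{100k}}{N^k},$$
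where $u_+:=\max(u,0)$ and $k$ is an absolute positive integer, chosen in Lemma~\ref{lem:convex}.

For a direction $h\in H^J$, let $\|h\|:=(\sum_j|h_j|^4)^{1/4}$ and $z:=(\ip{Y_0}{h_j})_{j\in J}$. Define
\begin{align}
\rho(Y,h)&:=\frac{\|h\|}{\sqrt N}+\frac{\|z\|_4}N,\notag\\
\Delta(Y,h)&:=\frac{\|h\|}{\sqrt N}+\frac1N\min_{a\in\R}\big(\|z-ab\|_4+|a|(u_++\delta)\big)\le\rho(Y,h).\label{eq:Delta}
\end{align}
Given $T\subseteq J\setminus\{0\}$, let $Y^-$ be $Y$ with its entries in $T$ replaced by zero, and put
$$e(Y,T):=\sum_{j\in T}q_j^2.$$
Replacing $(Y,h,x,\delta)$ by $(rY,rh,rx,r^2\delta)$, with $r>0$, multiplies $b,y,z,N,u$ by $r^2$ and preserves $\rho,\Delta,e$. We use this to normalize $N(Y)=1$.

Now let $f$ be as in Theorem~\ref{th:main}. Take $J:=\{S\subseteq[n]\colon|S|\le d\}$, with distinguished element $\emptyset$, and write $\partial_S:=\prod_{i\in S}\partial/\partial t_i$. For parameters $\beta,\Lambda\ge1$, set
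$$\omega_0:=1,\qquad\omega_j:=\frac{(j!)^{1/4}}{2d\beta^j}\quad(1\le j\le d).$$
For $I\subseteq[n]$, define two arrays by
$$Y^I_S(t):=\omega_{|S|}\,\partial_Sf(t),\qquad W^I_S(t):=\Lambda^{|S|}\,\partial_Sf(t)\qquad\text{if }S\subseteq I,$$
with zero entries for all other $S$. Finally, let
$$w_I(t):=N(W^I(t))^{-99k},\qquad B_I(t):=\Psi(Y^I(t))\,w_I(t).$$
With $\vp$ and $Z$ independent, let $X^I$ have coordinates $\vp_i$ for $i\in I$ and $Z_i$ for $i\notin I$.

\begin{theorem}[Refined]\label{th:refined}
There are absolute constants $k,\Lambda,C_0$ such that, with $\beta=C_0d^3$,
$$\E B_I(X^I)\le\E B_\emptyset(Z)\qquad\text{for all }I\subseteq[n].$$
\end{theorem}

\begin{lemma}\label{lem:basic}
For all $Y$ and $T$, with $e=e(Y,T)$,
\begin{gather}
\max(\|b\|_4,\|y\|_2)\le N\le\|b\|_4+\|y\|_2,\label{eq:size}\\
1-e\le N(Y^-)/N(Y)\le(1-e)^{1/4}.\label{eq:removal}
\end{gather}
In particular, $N\ge\delta$ and $u\le51N$. If $u>0$, then
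\begin{equation}\label{eq:loss}
\Psi(Y)-\Psi(Y^-)\le100k\,\Psi(Y)\frac Nu\,e.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:ends}
Let $r:=(2d)^{-1}(\beta\Lambda)^{-d}$. Then, on $\R^n$,
$$B_{[n]}\ge r^{198k}\,\mathbf 1\{|f|\ge x\}\qquad\text{and}\qquad B_\emptyset\le51^{100k}\,\mathbf 1\{|f|^2>x^2-\delta\}.$$
\end{lemma}

Taking $I=[n]$ in Theorem~\ref{th:refined} and letting $\delta\downarrow0$ gives $K_d\le51^{100k}r^{-198k}\le(2d)^{Cd}$, as claimed in Theorem~\ref{th:main}.

The next three lemmas concern arbitrary arrays. Their constants do not depend on $J$, $H$, $x$ or $\delta$.

\begin{lemma}\label{lem:derivatives}
Suppose that $N(Y)=1$. Let primes denote derivatives of $N(Y+sh)$ at $s=0$, and put $a:=N'$. Then
\begin{equation}\label{eq:crude}
|N^{(j)}|\le C\rho(Y,h)^j\qquad(1\le j\le4).
\end{equation}
Moreover, there are $A,P\ge0$ such that, with $D:=A+|h_0|^2$ and $\theta:=\sqrt{a^2+D}$,
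\begin{gather}
A-22|h_0|^2\le N''\le CD,\label{eq:N2}\\
|N'''|\le\tfrac32\sqrt{AP}+C\theta D,\label{eq:N3}\\
|N''''-P|\le C\big(\theta^2D+\theta\sqrt{DP}\,\big),\label{eq:N4}\\
\|h\|^4+\|z-ab\|_4^4+(a\delta)^4\le C(P+D^2).\label{eq:coercive}
\end{gather}
\end{lemma}

Since $u''=N''+50|h_0|^2$, it follows from \eqref{eq:N2} that $u$ is a convex function of $Y$.

\begin{lemma}\label{lem:convex}
The absolute integer $k$ can be chosen so that, for all $Y$ and $h$, the function $\psi(s):=\Psi(Y+sh)$ is of class $C^4$ and satisfies $\psi''''\ge0$ and
\begin{equation}\label{eq:interp}
|\psi^{(j)}|\le C\psi^{1-j/4}(\psi'''')^{j/4}\qquad(j=1,2,3).
\end{equation}
If $u(Y)>0$, then also
\begin{equation}\label{eq:pointwise}
\psi''''(0)\ge c\,\Psi(Y)\frac Nu\,\Delta(Y,h)^4.
\end{equation}
\end{lemma}

This value of $k$ is fixed from now on.

\begin{lemma}\label{lem:gain}
If $u(Y)>0$ and $h$ vanishes on $T$, then
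$$\Gamma(Y,h,T):=\int_{-1}^1\frac{d^4}{ds^4}\Psi(Y^-+sh)\,ds\ge\Psi(Y)\frac Nu\big(c\,\Delta(Y,h)^4-C\,e(Y,T)\big).$$
\end{lemma}

The integral $\Gamma$ is defined and nonnegative also when $u(Y)\le0$.

We return to the polynomial. Given $I$ and $i\in I$, let
$$T_i:=\{S\in J\colon i\in S\},\qquad h^i:=\partial Y^I/\partial t_i.$$
By multilinearity, $h^i$ does not depend on $t_i$ and vanishes on $T_i$. Replacing the entries of $Y^I$ in $T_i$ by zero gives $Y^{I\setminus\{i\}}$. Define the following functions of $t$:
$$e_i:=e(Y^I,T_i),\qquad\Delta_i:=\Delta(Y^I,h^i),\qquad\Gamma_i:=\Gamma(Y^I,h^i,T_i).$$

\begin{lemma}\label{lem:sum}
At every point where $u(Y^I)>0$,
$$\sum_{i\in I}e_i\le10^8d^9\beta^{-4}\sum_{i\in I}\Delta_i^4.$$
\end{lemma}

\begin{lemma}\label{lem:replace}
There are absolute constants $\Lambda\ge1$ and $c_0>0$ such that, for all $\beta\ge1$ and $i\in I$,
$$\E B_{I\setminus\{i\}}(X^{I\setminus\{i\}})\ge\E\Big[\big(\Psi(Y^{I\setminus\{i\}})+c_0\Gamma_i\big)w_I\Big](X^I).$$
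\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:refined}]
We use induction on $|I|$. The case $I=\emptyset$ is an identity. For $I\ne\emptyset$, we claim that
\begin{equation}\label{eq:balance}
\sum_{i\in I}\big(\Psi(Y^{I\setminus\{i\}})+c_0\Gamma_i-\Psi(Y^I)\big)\ge0\qquad\text{on }\R^n.
\end{equation}
Where $u(Y^I)\le0$, this holds because $\Psi(Y^I)=0$. Elsewhere, by \eqref{eq:loss} and Lemma~\ref{lem:gain}, the sum is at least
$$\Psi(Y^I)\frac{N(Y^I)}{u(Y^I)}\Big(c\sum_{i\in I}\Delta_i^4-C\sum_{i\in I}e_i\Big).$$
By Lemma~\ref{lem:sum}, this is nonnegative when $\beta=C_0d^3$ with a large absolute $C_0$.

Multiply \eqref{eq:balance} by $w_I$, evaluate at $X^I$, and take expectations. Lemma~\ref{lem:replace} gives
$$\E B_I(X^I)\le\frac1{|I|}\sum_{i\in I}\E B_{I\setminus\{i\}}(X^{I\setminus\{i\}}).$$
The induction hypothesis applies to each term on the right.
\end{proof}

\subsection{Proofs of the lemmas}\label{sec:proofs}

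Notation introduced inside a proof is local to that proof.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
For $f=t_1\cdots t_d$ we have $|f(\vp)|=1$, whereas $\P(|f(Z)|\ge1)\le\E|f(Z)|=(2/\pi)^{d/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Normalize $N(Y)=1$. Then \eqref{eq:N} gives $\|b\|_4\le1$ and $\|y\|_2\le1$, and hence
$$1=\|q\|_2\le\|b\|_4^2+\|y\|_2\le\|b\|_4+\|y\|_2.$$
This proves \eqref{eq:size}. Let $\nu:=N(Y^-)\le1$. Equation \eqref{eq:N} for $Y^-$ yields $(1-e)\nu^{-2}\le1\le(1-e)\nu^{-4}$, which implies \eqref{eq:removal}. Finally,
$$\Psi(Y^-)\ge(u-e)_+^{100k}\ge u^{100k}-100k\,u^{100k-1}e,$$
which is \eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ends}]
We have $Y^{[n]}_\emptyset=W^{[n]}_\emptyset=f$. Every other entry of $Y^{[n]}$ is the corresponding entry of $W^{[n]}$ multiplied by a number that is at least $r$, and $r\le1$. Monotonicity and homogeneity give $N(Y^{[n]})\ge r^2N(W^{[n]})$. If $|f|\ge x$, then $u(Y^{[n]})\ge N(Y^{[n]})$, so $B_{[n]}\ge r^{198k}$.

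Next, $Y^\emptyset=W^\emptyset$, so $B_\emptyset=(u_+/N)^{100k}\le51^{100k}$. If $u>0$ for this array, then $-50b_0<N\le|b_0|+\delta$ by \eqref{eq:size}. Hence $b_0>-\delta/49$, and so $|f|^2>x^2-\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:derivatives}]
Products of vectors in $\R^J$ are taken coordinatewise, and $\sum$ denotes summation over $J$. Along the line $Y+sh$,
$$b(s)=b+sb'+s^2\xi,\qquad y(s)=y+sy'+s^2\zeta.$$
Here $b_0'=z_0$, $\xi_0=\frac12|h_0|^2$, $y_0'=\zeta_0=0$, and for $j\ne0$,
$$b_j'=z_j+\ip{h_0}{Y_j},\quad\xi_j=\ip{h_0}{h_j},\quad y_j'=2\ip{Y_j}{h_j},\quad\zeta_j=|h_j|^2.$$
Recall that $q=b^2+y$ and $\|q\|_2=1$. Put
\begin{gather*}
v:=b'-ab,\quad p:=v^2+\zeta,\quad\hat g:=2bv+y',\quad g:=\hat g-ay,\quad\eta:=2b\xi+\zeta,\\
\mathcal A:=\sum(g^2+2qp),\qquad\mathcal P:=\sum p^2,\qquad\tau:=2\sum q(2b^2+y)\in[2,4].
\end{gather*}
We prove the lemma with
$$A:=\frac{9\mathcal A}{5\tau},\qquad P:=\frac{24\mathcal P}\tau.$$

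\emph{Step 1: preliminary bounds.} The Cauchy--Schwarz inequality gives $\hat g^2\le4qp$, and $|\xi_j|\le|h_0|\sqrt{p_j}$ for $j\ne0$. Together with $b^2\le q$ and $v^2+\zeta=p$, this yields
\begin{equation}\label{eq:list}
\begin{gathered}
\|g\|_2^2+\sum qp=O(D),\qquad\|b\xi\|_2^2\le\sum q\xi^2=O(D^2),\\
\sum q|v\xi|=O(D^{3/2}),\qquad\sum q|b\xi|+\sum q|\eta|=O(D),\\
\|\eta\|_2=O(D+\sqrt P),\qquad\|v\xi\|_2=O(\sqrt{DP}+D^{3/2}).
\end{gathered}
\end{equation}
For the coordinate $j=0$ in the last bound, use $|v_0||h_0|^2\le|h_0|(p_0+|h_0|^2)$.

Two bounds are needed with explicit constants. First, $\sum q|b|\sqrt p\le(\sum qp)^{1/2}$, so
\begin{equation}\label{eq:explicit1}
4\Big|\sum qb\xi\Big|\le4|h_0|\sqrt{\mathcal A/2}+2|h_0|^2\le\tfrac1{10}\mathcal A+22|h_0|^2.
\end{equation}
Second, write $g=(\frac23g+\frac13\hat g)-\frac13ay$ and note that
$$(\tfrac23g+\tfrac13\hat g)^2\le\tfrac23g^2+\tfrac13\hat g^2\le\tfrac23(g^2+2qp).$$
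Since $y\le q$, it follows that
\begin{equation}\label{eq:explicit2}
\Big|\sum gp\Big|\le\sqrt{\tfrac23\mathcal A\mathcal P}+|a|\mathcal A.
\end{equation}

\emph{Step 2: a change of parameter.} Put $\sigma:=s/(1+as)$ and
$$\nu(\sigma):=\frac{N(Y+sh)}{1+as}=1+\nu_2\sigma^2+\nu_3\sigma^3+\nu_4\sigma^4+\cdots.$$
There is no linear term because $a=N'$. Dividing $b(s)$ and $y(s)$ by $1+as$ gives
$$\tilde b=b+\sigma v+\frac{\sigma^2}{1-a\sigma}\xi,\qquad\tilde y=y+\sigma(y'-ay)+\frac{\sigma^2}{1-a\sigma}\zeta.$$
Thus $\tilde q:=\tilde b^2+\tilde y$ has the expansion
$$\tilde q=q+g\sigma+(p+2b\xi)\sigma^2+(2v\xi+a\eta)\sigma^3+(\xi^2+2av\xi+a^2\eta)\sigma^4+\cdots.$$
By \eqref{eq:list}, the Taylor coefficients of $R(\sigma):=\sum\tilde q^2$ satisfy $R_1=2\sum qg=O(\sqrt D)$ and
\begin{align*}
R_2&=\mathcal A+4\sum qb\xi=O(D),\\
R_3&=2\sum g(p+2b\xi)+2\sum q(2v\xi+a\eta)=2\sum gp+O(\theta D),\\
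R_4&=\sum(p+2b\xi)^2+2\sum g(2v\xi+a\eta)+2\sum q(\xi^2+2av\xi+a^2\eta)\\
&=\mathcal P+O(\theta^2D+\theta\sqrt{DP}).
\end{align*}

\emph{Step 3: solving for $\nu$.} Equation \eqref{eq:N} reads $\sum(\tilde b^2/\nu^2+\tilde y/\nu)^2=1$. Expanding in $\nu-1$, we get, up to terms of order $\sigma^5$,
$$1=R(\sigma)-\tilde\tau(\sigma)(\nu-1)+\kappa(\nu-1)^2,$$
where $0\le\kappa\le10$ and $\tilde\tau=2R+2\sum\tilde q\,\tilde b^2=\tau+\tau_1\sigma+\tau_2\sigma^2+\cdots$. Again by \eqref{eq:list},
\begin{align*}
\tau_1&=2R_1+2\sum(gb^2+2qbv)=O(\sqrt D),\\
\tau_2&=2R_2+2\sum\big((p+2b\xi)b^2+2gbv+q(v^2+2b\xi)\big)=O(D).
\end{align*}
Comparing coefficients gives
$$\tau\nu_2=R_2,\qquad\tau\nu_3=R_3-\tau_1\nu_2,\qquad\tau\nu_4=R_4-\tau_1\nu_3-\tau_2\nu_2+\kappa\nu_2^2.$$
In particular, $\nu_2=O(D)$ and $\nu_3=O(\sqrt{DP}+\theta D)$. Returning to the variable $s$,
$$N(Y+sh)=1+as+\nu_2s^2+(\nu_3-a\nu_2)s^3+(\nu_4-2a\nu_3+a^2\nu_2)s^4+\cdots.$$
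This proves \eqref{eq:N4}, and shows that
$$N''=\frac{2R_2}\tau,\qquad N'''=\frac{12}\tau\sum gp+O(\theta D).$$
Now \eqref{eq:N2} follows from \eqref{eq:explicit1}. Inequality \eqref{eq:N3} follows from \eqref{eq:explicit2}, because
$$(12/\tau)^2\cdot\tfrac23\mathcal A\mathcal P=\tfrac{20}9AP\le\tfrac94AP.$$

\emph{Step 4: the remaining assertions.} We have
$$\|v\|_4^4+\sum_{j\ne0}|h_j|^4\le\mathcal P,\qquad\|b'-z\|_4\le|h_0|,\qquad|a|\delta=|\hat g_0-g_0|\le3\sqrt{\mathcal A}.$$
These bounds give \eqref{eq:coercive}.

With $\rho=\rho(Y,h)$, we also have $\|b'\|_4\le\rho$ and $\|y'\|_2\le2\rho$. Differentiating \eqref{eq:N} gives $\tau a=\sum q(4bb'+2y')$, so $a=O(\rho)$. Hence $\|v\|_4+\|g\|_2=O(\rho)$ and $\|p\|_2=O(\rho^2)$, so that $\theta=O(\rho)$ and $P=O(\rho^4)$. Thus \eqref{eq:crude} follows from \eqref{eq:N2}--\eqref{eq:N4}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
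The functions $u$ and $N$ are smooth and $N\ge\delta$. So $\psi\in C^4$, and $\psi$ vanishes with its first four derivatives wherever $u\le0$. It therefore suffices to work at $s=0$, with $N=1$ and $0<u\le51$. We use the notation of Lemma~\ref{lem:derivatives}. Until $k$ is chosen, no constant depends on $k$.

Write $\psi=\exp(k\ell)$, where $\ell:=100\ln u-\ln N$. Put
$$\mu:=u'/u,\qquad L:=100/u-1\in[49/u,\,100/u].$$
Then $\ell'=100\mu-a$ and
$$\ell''=LN''+5000|h_0|^2/u+a^2-100\mu^2.$$
Since $100\mu^2\le(\ell'^2+a^2)/50$, inequality \eqref{eq:N2} allows us to define $U\ge0$ by
$$U^2:=\ell''+2\ell'^2\ge LA+|h_0|^2/u+\tfrac12a^2+\ell'^2.$$
Let also $V:=\sqrt{LP}$. By \eqref{eq:N2}, \eqref{eq:N3} and $u\le51$,
$$\theta^2+\mu^2+\frac{D+|u''|+|N''|}u\le CU^2,\qquad\frac{|N'''|}u\le C(UV+U^3).$$
Since $u'''=N'''$ and $u''''=N''''$, the chain rule gives
$$\ell'''=LN'''+O(U^3),\qquad\ell''''=LN''''+O(U^2V+U^4).$$
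Using \eqref{eq:N3}, \eqref{eq:N4} and $LA\le U^2$, we conclude that
$$|\ell'''|\le\tfrac32UV+CU^3,\qquad\ell''''=V^2+O(U^2V+U^4).$$

Set $x_1:=k|\ell'|$, $x_2:=\sqrt k\,U$, $x_3:=\sqrt k\,V$ and $Q:=x_1^4+x_2^4+x_3^2$. Then $k\ell''=x_2^2-2x_1^2/k$, and
\begin{align*}
\frac{\psi''''}\psi&=k^4\ell'^4+6k^3\ell'^2\ell''+3k^2\ell''^2+4k^2\ell'\ell'''+k\ell''''\\
&\ge x_1^4+6x_1^2x_2^2+3x_2^4-6x_1x_2x_3+x_3^2-Ck^{-1/2}Q\\
&=(x_1^2-\tfrac32x_2^2)^2+\tfrac34x_2^4+(x_3-3x_1x_2)^2-Ck^{-1/2}Q.
\end{align*}
The sum of the three squares vanishes only at the origin. It scales like $Q$ under $(x_1,x_2,x_3)\mapsto(rx_1,rx_2,r^2x_3)$, so by compactness it is at least $cQ$. We can therefore fix an absolute $k$ for which $\psi''''\ge cQ\psi$.

The bounds on $\ell',\ell'',\ell'''$ also give $|\psi^{(j)}|\le CQ^{j/4}\psi$ for $j\le3$, which proves \eqref{eq:interp}. Finally, by \eqref{eq:coercive} and $u\le51$,
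$$\Delta(Y,h)^4\le C(P+D^2+a^4u^4)\le Cu(V^2+U^4)\le CuQ.$$
This proves \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Normalize $N(Y)=1$, put $m:=100k$, and drop the arguments of $\Gamma,\Delta,\rho,e$. Since $\Gamma\ge0$, it suffices to show that
\begin{equation}\label{eq:goal}
\Gamma\ge c\,u^{m-1}\Delta^4\qquad\text{whenever}\quad\Delta^4\ge C_1e.
\end{equation}
The absolute constant $C_1$ is chosen last, and no other constant depends on it. We write $b(s),y(s),N(s),u(s),\psi(s)$ for the quantities attached to $Y+sh$, and add a superscript $-$ for those attached to $Y^-+sh$. Let $\rho_0$ be a large absolute constant.

\emph{Case 1: $\rho\ge\rho_0$.} Let $N_*:=\max(N^-(1),N^-(-1))$. We have
\begin{gather*}
\big\|\tfrac12\big(b^-(1)-b^-(-1)\big)-z\big\|_4\le\|h\|,\qquad b^-_0(1)+b^-_0(-1)=2b_0+|h_0|^2,\\
y_j^-(1)+y_j^-(-1)\ge2|h_j|^2\quad(j\ne0).
\end{gather*}
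By \eqref{eq:size}, it follows that $\|z\|_4\le N_*+\|h\|$ and $\|h\|^2\le3N_*+2$. Thus $N_*\ge\rho/2$ if $\rho_0$ is large. Also,
$$u^-(1)+u^-(-1)\ge N_*-100\ge N_*/2.$$
So for one choice of the sign, and for large $\rho_0$,
$$\psi^-(\pm1)\ge4^{-m}N_*^{99k}\ge16\rho^4,\qquad\text{while}\quad\psi^-(0)\le51^m\le\rho^4.$$
The $C^1$ function $\phi:=(\psi^-)^{1/4}$ therefore varies by at least $\rho$ on $[-1,1]$. By \eqref{eq:interp} with $j=1$ and H\"older's inequality,
$$\Gamma\ge c\int_{-1}^1\phi'(s)^4\,ds\ge c\rho^4.$$
Since $\Delta\le\rho$ and $u\le51$, this gives \eqref{eq:goal}. The constant $\rho_0$ is now fixed.

\emph{Case 2: $\rho<\rho_0$.} Here $e\le\rho_0^4/C_1\le\frac12$ for large $C_1$, so $N^-(0)\ge\frac12$. By \eqref{eq:size}, there is an absolute $s_0\in(0,1]$ such that
$$\tfrac18\le N^-(s)\le N(s)\le3\qquad\text{for }|s|\le s_0.$$
We consider only such $s$. For $j\in T$ we have $y_j(s)=y_j\le q_j$ and $|b_j(s)|\le|b_j|+\rho_0\sqrt{y_j}\le C\sqrt{q_j}$. Hence $e(Y+sh,T)\le Ce$, and by \eqref{eq:removal},
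\begin{equation}\label{eq:close}
\|b(s)-b^-(s)\|_4\le Ce^{1/4},\qquad0\le u(s)-u^-(s)\le Ce.
\end{equation}

Let a superscript $\circ$ refer to either of the two lines. We claim that, after decreasing $s_0$ if necessary,
\begin{equation}\label{eq:stable}
u^\circ(s)\ge u/2\quad\Longrightarrow\quad(\psi^\circ)''''(s)\ge c\,u^\circ(s)^{m-1}\Delta^4.
\end{equation}
Put $z(s):=(\ip{Y_0+sh_0}{h_j})_j$ and $\Delta_s:=\Delta(Y^\circ+sh,h)$, and let $a$ attain the minimum in \eqref{eq:Delta} for $\Delta_s$. Comparison with the choice $a=0$ gives
$$|a|u^\circ(s)\le\|z(s)\|_4,\qquad|a|\,\|b^\circ(s)\|_4\le2\|z(s)\|_4.$$
Since $N^\circ(s)\le u^\circ(s)+50\|b^\circ(s)\|_4$, we get $|a|\le C$. Decrease $s_0$ so that $|a|s_0\le\frac12$. Next,
$$\|z(s)-z\|_4+\|b(s)-b-sz\|_4\le C\|h\|.$$
Together with \eqref{eq:close}, this yields
$$\|(1-as)z-ab\|_4\le\|z(s)-ab^\circ(s)\|_4+C(\|h\|+e^{1/4}).$$
Use $a/(1-as)$ as a trial value in the definition of $\Delta$. As $u\le2u^\circ(s)$, we obtain $\Delta\le C\Delta_s+Ce^{1/4}$. For large $C_1$ the last term is at most $\Delta/2$. So $\Delta\le C\Delta_s$, and \eqref{eq:stable} follows from \eqref{eq:pointwise}.

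It remains to find an interval on which $u^-(s)\ge u/2$. The function $u(s)$ is convex. Replacing $h$ by $-h$ if needed, we may assume that it is nondecreasing on $[0,s_0]$. For $0<s\le s_0$, consider the fourth difference of $\psi$ on $[s/2,s]$ with step $s/8$. It is at most $8\max_{[s/2,s]}\psi\le Cu(s)^m$, and at least $(s/8)^4\min_{[s/2,s]}\psi''''$. By \eqref{eq:stable},
$$u(s)^m\ge c\,s^4\Delta^4\,u(s/2)^{m-1}.$$
The number $\mu:=\inf_{0<s\le s_0}u(s)/s^4$ is positive, because $u(s)\ge u>0$. Dividing the last display by $s^{4m}$ and taking the infimum gives $\mu^m\ge c\Delta^4(\mu/16)^{m-1}$. Hence $\mu\ge c\Delta^4$.

Thus $u(s)\ge\max(u,c\Delta^4)$ on $[s_0/2,s_0]$. If $C_1$ is large, \eqref{eq:close} gives $u^-(s)\ge u(s)/2\ge u/2$ on this interval. Integrating \eqref{eq:stable} for $\psi^-$ over it, and using $(\psi^-)''''\ge0$ elsewhere, we obtain \eqref{eq:goal}.
\end{proof}

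\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Fix the point, write $Y=Y^I$, and normalize $N(Y)=1$. Let $z^i$ be the vector $z$ associated with $h^i$, and let $a_i$ attain the minimum in the definition of $\Delta_i$. Put
$$\gamma^4:=\sum_{i\in I}\Delta_i^4,\qquad\alpha^4:=\sum_{i\in I}a_i^4,\qquad\lambda_j^4:=\sum_{|S|=j}b_S^4\quad(0\le j\le d),$$
with $\gamma,\alpha,\lambda_j\ge0$, and let $\lambda_{d+1}:=0$. Note that $\lambda_j\le1$. Set $\beta_0:=2d\beta$ and $\beta_j:=\beta$ for $j\ge1$.

If $|S|=j<d$ and $i\in I\setminus S$, then
$$h^i_S=\frac{\omega_j}{\omega_{j+1}}\,Y_{S\cup\{i\}}=\frac{\beta_j}{(j+1)^{1/4}}\,Y_{S\cup\{i\}}.$$
All other entries of $h^i$ vanish. Each subset of $I$ of size $j+1$ arises as $S\cup\{i\}$ in $j+1$ ways. Consequently,
\begin{equation}\label{eq:ysmall}
\beta^4\sum_{S\ne\emptyset}y_S^2\le\sum_{i\in I}\|h^i\|^4\le\gamma^4.
\end{equation}
For the same reason, the matrix $(z^i_S)_{i\in I,\,|S|=j}$ has entrywise $\ell_4$ norm $\beta_j\lambda_{j+1}$. The matrix $(a_ib_S)_{i\in I,\,|S|=j}$ has norm $\alpha\lambda_j$. So the definition of $\Delta_i$ gives
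\begin{equation}\label{eq:chain}
|\beta_j\lambda_{j+1}-\alpha\lambda_j|\le\gamma\quad(0\le j\le d),\qquad\alpha(u+\delta)\le\gamma.
\end{equation}

If $\alpha\ge\beta$, then $\lambda_j\le\lambda_{j+1}+\gamma/\beta$ for $1\le j\le d$, and we descend from $\lambda_{d+1}=0$. If $\alpha<\beta$, then $\lambda_1\le\lambda_0/(2d)+\gamma/\beta$, and $\lambda_{j+1}\le\lambda_j+\gamma/\beta$ for $j\ge1$. In both cases,
\begin{equation}\label{eq:levels}
\lambda_1+\dots+\lambda_d\le\tfrac12\lambda_0+d^2\gamma/\beta.
\end{equation}

Since $\sum_ie_i=\sum_S|S|q_S^2\le d$, the lemma holds if $\gamma\ge\beta/(100d^2)$. Suppose that $\gamma<\beta/(100d^2)$. By \eqref{eq:size}, \eqref{eq:ysmall} and \eqref{eq:levels},
$$1\le\|b\|_4+\|y\|_2\le\tfrac32\lambda_0+\delta+\tfrac1{50}.$$
So either $\delta\ge\frac15$ or $|b_\emptyset|=\lambda_0\ge\frac12$. In the second case, the assumption $u=1+50b_\emptyset>0$ forces $b_\emptyset\ge\frac12$. Either way, $u+\delta\ge\frac15$. Now \eqref{eq:chain} gives $\alpha\le5\gamma$, and then $\lambda_j\le6\gamma/\beta$ for all $j\ge1$. Therefore
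$$\sum_{i\in I}e_i\le2d\sum_{S\ne\emptyset}(b_S^4+y_S^2)\le2d(6^4d+1)\,\gamma^4/\beta^4,$$
which is less than the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:replace}]
The variables $Z_1$ and $\vp_1$ are symmetric with the same variance. If $F\in C^4(\R)$ and $F''''$ grows at most polynomially, Taylor's formula at $0$ gives
\begin{equation}\label{eq:kernel}
\E F(Z_1)-\E F(\vp_1)=\int_\R F''''(s)\chi(s)\,ds,
\end{equation}
where
$$\chi(s):=\tfrac1{12}\big(\E(|Z_1|-|s|)_+^3-(1-|s|)_+^3\big).$$
The function $\chi$ is continuous. It is positive, since by Minkowski's inequality
$$\big(\E(|Z_1|-|s|)_+^3\big)^{1/3}\ge\big(\E|Z_1|^3\big)^{1/3}-|s|>1-|s|.$$
Moreover, if $\varphi$ is the standard normal density, then
$$\chi(s)\le\frac16\int_0^\infty v^3\varphi(|s|+v)\,dv\le\frac13\varphi(s).$$

Fix all coordinates except $t_i=s$. Regard
$$\psi:=\Psi(Y^{I\setminus\{i\}}),\qquad w:=w_I,\qquad\tilde e:=e(W^I,T_i)\in[0,1)$$
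as functions of $s$. Both $Y^{I\setminus\{i\}}$ and $W^I$ are affine in $s$. By \eqref{eq:crude} and $N\ge\delta$, the functions $\psi$ and $w$ and their first four derivatives grow at most polynomially.

The entries of $\partial W^I/\partial t_i$ are $\Lambda^{-1}W^I_{S\cup\{i\}}$ when $i\notin S$ and $|S|<d$, and zero otherwise. Hence $\rho(W^I,\partial W^I/\partial t_i)^4\le8\Lambda^{-4}\tilde e$, and \eqref{eq:crude} gives
\begin{equation}\label{eq:w}
|w^{(j)}|\le C(\Lambda^{-4}\tilde e)^{j/4}\,w\qquad(1\le j\le4).
\end{equation}
By the Leibniz rule, \eqref{eq:interp} and Young's inequality,
$$(\psi w)''''\ge\psi''''w-Cw\sum_{j=1}^4(\psi'''')^{1-j/4}(\Lambda^{-4}\tilde e\psi)^{j/4}\ge\tfrac12\psi''''w-C\Lambda^{-4}\tilde e\psi w.$$
Fix an absolute $\Lambda\ge1$ for which $C\Lambda^{-4}\le1$ in the last term. Then \eqref{eq:kernel} and $\chi\le\varphi$ yield
$$\E\big[(1+\tilde e)\psi w\big](Z_i)\ge\E(\psi w)(\vp_i)+\frac12\int_\R\psi''''w\chi\,ds.$$

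On the left, \eqref{eq:removal} gives $(1+\tilde e)w\le(1-\tilde e)^{-99k/4}w\le w_{I\setminus\{i\}}$. So $(1+\tilde e)\psi w\le B_{I\setminus\{i\}}$.

On the right, $\psi''''\ge0$ everywhere. On $[-2,2]$ we have $\chi\ge c$ and, by \eqref{eq:w}, $w\ge c\max(w(1),w(-1))$. Thus, for each $t_i\in\{-1,1\}$,
$$\frac12\int_\R\psi''''w\chi\,ds\ge c_0\,w(t_i)\int_{t_i-1}^{t_i+1}\psi''''(s)\,ds=c_0\,w_I(t)\,\Gamma_i(t),$$
with an absolute $c_0>0$. Averaging over $t_i=\vp_i$ and then over the remaining coordinates completes the proof.
\end{proof}

\end{document}
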